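\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Ecal}{\mathcal{E}}
\newcommand*{\Ucal}{\mathcal{U}}
\newcommand*{\Hscr}{\mathscr{H}}
\newcommand*{\Kscr}{\mathscr{K}}
\newcommand*{\Pscr}{\mathscr{P}}
\newcommand*{\leb}{\mathfrak{m}}
\newcommand*{\del}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Proj}{P}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mainres}{Main result}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
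\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Entropy and Lagrangian solutions: a short proof]{A short proof of the equivalence of entropy and Lagrangian solutions for pressureless 1D Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo and Galtung proved that Lagrangian solutions and entropy solutions of forced pressureless Euler systems on the line are the same. We give a short, self-contained proof of their theorem. Each Kru\v{z}kov inequality follows by inserting one explicit competitor in the definition of the normal cone. Conversely, the differential inclusion follows by testing the entropy inequalities with the function \(1\) and the conservation law with the function \(x\). These two tests also show that the entropy solution remains a distribution function. The proof needs no \(BV\) calculus, no approximation scheme, and no existence or uniqueness theorem for either notion of solution.
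\end{abstract}

\maketitle

\section{Introduction}

This note concerns the pressureless Euler system on the line,
\begin{equation}\label{eq:EF}
  \del_t\rho+\del_x(\rho v)=0,\qquad \del_t(\rho v)+\del_x(\rho v^2)=f[\rho],
\end{equation}
where the force \(f[\rho]\) has a square-integrable density with respect to \(\rho\). The initial density \(\rho_0\) lies in \(\Pscr_2(\R)\), the probability measures with finite second moment, and the initial velocity \(v_0\) lies in \(L^2(\R,\rho_0)\). The attractive and repulsive Euler--Poisson systems are the main examples.

Mass can concentrate in finite time, and there are two standard ways of continuing the solution. Natile and Savar\'e \cite{NS} and Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} work with the monotone rearrangement \(X(t,\cdot)\) of \(\rho(t)\). It lies in the cone \(\Kscr\) of nondecreasing functions in \(L^2(0,1)\), and is required to satisfy
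\begin{equation}\label{eq:DI}
  U(t)-\dot X(t)\in N_{X(t)}\Kscr,
\end{equation}
where \(N_X\Kscr\) is the normal cone and \(U\) is a velocity determined by the data and the force. Brenier and Grenier \cite{BG} and Nguyen and Tudorascu \cite{NT08,NT15} work instead with the distribution function \(M(t,\cdot)\) of \(\rho(t)\). It is required to be an entropy solution of
\begin{equation}\label{eq:claw}
  \del_tM+\del_x\,\Ucal(t,M)=0,\qquad \Ucal(t,m)\coloneqq\int_0^mU(t,\omega)\dee\omega .
\end{equation}
This flux depends on time and in general is not Lipschitz in \(m\).

Carrillo and Galtung \cite{CG} proved that the two constructions agree. Their proof matches Ole\u{\i}nik's E-condition with the description of \(N_X\Kscr\) in \cite{NS}, by means of a \(BV\) chain rule for non-Lipschitz functions. In one direction it uses the fine properties of Lagrangian solutions from \cite{BGSW}. In the other it first has to show that \(X\) is a Lipschitz curve in \(\Kscr\). This step rests on the \(L^1\)-contraction theorem of Golovaty and Nguyen \cite{GN}, a moment estimate, and the theory of absolutely continuous curves in Wasserstein spaces.

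The closest earlier result is due to Brenier \cite{Bre}. For a time-independent Lipschitz flux and bounded \(X(0)\), the link between \eqref{eq:DI} and \eqref{eq:claw} is a special case of his \(L^2\) formulation of conservation laws. He proves it through the convergence of the transport-collapse scheme to the Kru\v{z}kov solution. See also \cite{BBL}, and see \cite{Pere} for an account of a related formulation of Panov. Equivalence results of the same kind were obtained for an aggregation equation in \cite{BCDP} and for \(f\equiv0\) in \cite{ST}. For the Euler-alignment system, Galtung \cite{Gal} showed that the gradient flow is an entropy solution. The recent papers \cite{CHT,HK} find Lagrangian representations of unforced flows from a different admissibility criterion, a one-sided Lipschitz bound on the velocity.

\subsection{Main results}
We reprove the two theorems and the corollary of \cite[Section 5.2]{CG} directly from the definitions.

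\begin{mainres}
Let \(U\colon[0,T]\to L^2(0,1)\) be continuous and let \(\rho_0\in\Pscr_2(\R)\). The entropy solutions of \eqref{eq:claw} are exactly the distribution functions of the Lipschitz solutions of \eqref{eq:DI}. Consequently, Lagrangian and entropy solutions of \eqref{eq:EF} coincide.
\end{mainres}

The proof never looks at shocks. It uses the three correspondences in Table \ref{tab:corr}, where \(\sigma_k(m)=\sgn(m-k)\).

\begin{table}[ht]
\begin{tabular}{l|c|l}
  Lagrangian solution & & Entropy solution\\ \hline
  Competitor \(X+\eps\sigma_k\varphi(t,X)\in\Kscr\) & \(\implies\) & Entropy inequality for \(k\) and \(\varphi\)\\
  \(\ip{U-\dot X}{Z}\le0\) for all \(Z\in\Kscr\) & \(\impliedby\) & Entropy inequalities tested with \(1\)\\
  \(\ip{U-\dot X}{X}=0\) & \(\impliedby\) & Conservation law tested with \(x\)
\end{tabular}
\medskip
\caption{The three steps of the equivalence.}\label{tab:corr}
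\end{table}

The first row gives one implication. The other two rows together are the inclusion \eqref{eq:DI}. We derive them in time-integrated form, defining \(X(t,m)\) through the level set \(\{M(t,\cdot)>m\}\), which makes sense even if \(M(t,\cdot)\) is not monotone. They then force each level set to be a half-line and \(X\) to be Lipschitz in time. Besides Fubini's theorem and the convergence theorems, the two implications use only that monotone real functions and Lipschitz curves in a Hilbert space are differentiable almost everywhere.

Several ingredients are borrowed. Writing entropy inequalities in terms of level sets is the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}, and the recovery of \(X\) from level sets appears in \cite{Bre}. Showing that a nonnegative defect cannot grow from zero is the pattern of the uniqueness proofs of DiPerna \cite{DiP} and Perthame \cite{Pert}. The passage from an integrated inequality to a Lipschitz solution is standard for monotone operators \cite{Brz}. To our knowledge, the competitor in the first row and the use of the other two rows to propagate monotonicity are new.

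Sections \ref{s:lag} and \ref{s:ent} recall the two notions of solution, with one lemma for each. Section \ref{s:equiv} proves the equivalence, and then recovers the correspondence with the Rankine--Hugoniot and Ole\u{\i}nik conditions found in \cite{CG}.

\section{Lagrangian solutions}\label{s:lag}

Let \(\Omega=(0,1)\), with Lebesgue measure \(\leb\). We write \(\ip{\cdot}{\cdot}\) and \(\norm{\cdot}\) for the inner product and norm of \(L^2(\Omega)\), and \(H\) for the indicator function of \([0,\infty)\). Throughout, \(T>0\) and
\[
  U\in C([0,T];L^2(\Omega)),\qquad L\coloneqq\max_{0\le t\le T}\norm{U(t)} .
\]

For \(X\in\Kscr\), the push-forward \(X_\#\leb\) belongs to \(\Pscr_2(\R)\) and has the distribution function
\[
  M_X(x)\coloneqq\int_\Omega H(x-X(m))\dee m .
\]
Every measure in \(\Pscr_2(\R)\) arises from exactly one \(X\in\Kscr\), the generalized inverse of its distribution function. Since \(\{X\le x\}\) is an initial segment of \(\Omega\) of length \(M_X(x)\), we have
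\begin{equation}\label{eq:inverse}
  \mathbf 1_{\{m<M_X(x)\}}=H(x-X(m))\qquad\text{for a.e.\ }(x,m)\in\R\times\Omega .
\end{equation}
The normal cone at \(X\in\Kscr\) is
\[
  N_X\Kscr\coloneqq\{W\in L^2(\Omega)\colon \ip{W}{Z-X}\le0\text{ for all }Z\in\Kscr\}.
\]

The force is represented by a uniformly continuous map \(F\colon\Kscr\to L^2(\Omega)\) with \(X_\#(F[X]\leb)=f[X_\#\leb]\). The same \(F\) is used for both notions of solution. The data are represented by \(X^0\in\Kscr\) with \(X^0_\#\leb=\rho_0\), by \(V^0=v_0\circ X^0\), and by \(M^0=M_{X^0}\).

\begin{dfn}[Lagrangian solution \cite{BGSW}]\label{dfn:lag}
A \emph{solution of \eqref{eq:DI}} is a Lipschitz curve \(X\colon[0,T]\to\Kscr\) with \(X(0)=X^0\) which satisfies \eqref{eq:DI} for a.e.\ \(t\). It is a \emph{Lagrangian solution of \eqref{eq:EF}} if in addition
\begin{equation}\label{eq:force}
  U(t)=V^0+\int_0^tF[X(s)]\dee s,\qquad 0\le t\le T.
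\end{equation}
\end{dfn}

We need two facts about the cone. Recall that \(\sigma_k(m)=\sgn(m-k)\), so that on \(\Omega\) we have \(\sigma_k\equiv1\) for \(k\le0\) and \(\sigma_k\equiv-1\) for \(k\ge1\).

\begin{lem}[Admissible directions]\label{lem:cone}
Let \(W\in L^2(\Omega)\).
\begin{enumerate}[label=\upshape(\alph*)]
  \item If \(\ip{W}{\sigma_k}\le0\) for all \(k\) in a dense set \(D\subset\R\), then \(\ip{W}{Z}\le0\) for all \(Z\in\Kscr\).
  \item If \(X\in\Kscr\) and \(W\in N_X\Kscr\), then \(\ip{W}{\sigma_k\psi(X)}\le0\) for every \(k\in\R\) and every bounded Lipschitz function \(\psi\ge0\).
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functions \(\sigma_k\), \(k\in D\), include the constants \(\pm1\). Their nonnegative combinations are therefore the nondecreasing step functions with jumps in \(D\), and these are dense in \(\Kscr\).

(b) Choose \(\eps>0\) with \(\eps\operatorname{Lip}(\psi)\le1\). For \(\abs{\sigma}\le1\), the expression \(x+\eps\sigma\psi(x)\) is nondecreasing in \(x\) by the choice of \(\eps\), and nondecreasing in \(\sigma\) because \(\psi\ge0\). Hence \(Z=X+\eps\sigma_k\psi(X)\) belongs to \(\Kscr\). Insert this \(Z\) in the definition of \(N_X\Kscr\).
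\end{proof}

\section{Entropy solutions}\label{s:ent}

Extend the flux \(\Ucal\) of \eqref{eq:claw} in any way to a continuous function on \([0,T]\times\R\). The Kru\v{z}kov pairs \cite{Kru} are
\[
  \eta_k(u)=\abs{u-k},\qquad q_k(t,u)=\sgn(u-k)\bigl(\Ucal(t,u)-\Ucal(t,k)\bigr).
\]

\begin{dfn}[Entropy solution \cite{NT15,CG}]\label{dfn:ent}
A function \(M\in C([0,T];L^1_{\mathrm{loc}}(\R))\) with values in \([0,1]\) is an \emph{entropy solution of \eqref{eq:claw}} if
\begin{equation}\label{eq:kruzkov}
  \Ecal_k(\varphi)\coloneqq\int_0^T\!\!\int_\R\bigl(\eta_k(M)\varphi_t+q_k(t,M)\varphi_x\bigr)\dee x\dee t+\int_\R\eta_k(M^0)\varphi(0,x)\dee x\ge0
\end{equation}
for all \(k\) in a dense set \(D\subset\R\) and all nonnegative \(\varphi\in C^\infty_{\mathrm c}([0,T)\times\R)\). It is an \emph{entropy solution of \eqref{eq:EF}} if in addition \eqref{eq:force} holds, with \(X(s)\) the generalized inverse of \(M(s,\cdot)\).
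\end{dfn}

We do not assume that \(M(t,\cdot)\) is monotone for \(t>0\). That it has a generalized inverse in \(\Kscr\) is part of Theorem \ref{thm:EtoL}. Allowing all bounded \(M\) gives no further solutions, as Remark \ref{rem:range} shows. The fluxes for which entropy solutions of \eqref{eq:EF} are defined in \cite{CG} correspond to finite sums \(U=\sum_iB_i(t)F_i(m)\), with \(B_i\) absolutely continuous and \(F_i\in L^p(\Omega)\), \(p\ge2\). These are all covered here.

The level sets of \(M\) are described by
\[
  \chi(t,x,m)\coloneqq\mathbf 1_{\{m<M(t,x)\}},\qquad \chi^0(x,m)\coloneqq\mathbf 1_{\{m<M^0(x)\}} .
\]
From now on, \(\iint\) stands for integration over \(\R\times\Omega\) with respect to \(\dee x\dee m\).

\begin{lem}[Level-set form of the entropy inequalities]\label{lem:kinetic}
For any measurable \(M\) with values in \([0,1]\),
\begin{equation}\label{eq:kinetic}
  \Ecal_k(\varphi)=\int_0^T\!\!\iint\sigma_k\,(\varphi_t+U\varphi_x)\,\chi\dee t+\iint\sigma_k\,\varphi(0,x)\,\chi^0 .
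\end{equation}
If \(M\) is an entropy solution, then \(M(0)=M^0\), and for \(0\le s\le t\le T\), \(k\in D\) and nonnegative \(\psi\in W^{1,1}(\R)\),
\begin{equation}\label{eq:slice}
  \iint\sigma_k\,\psi\,\bigl(\chi(t)-\chi(s)\bigr)\le\int_s^t\!\!\iint\sigma_k\,U\psi'\chi\dee r .
\end{equation}
With \(1\) in place of \(\sigma_k\), this is an equality for every \(\psi\in W^{1,1}(\R)\).
\end{lem}

\begin{proof}
On \([0,1]\), the derivatives of \(\eta_k\) and \(q_k(t,\cdot)\) are \(\sigma_k\) and \(\sigma_kU(t)\). Thus
\[
  \eta_k(M)=\eta_k(0)+\int_\Omega\sigma_k\chi\dee m,\qquad q_k(t,M)=q_k(t,0)+\int_\Omega\sigma_kU\chi\dee m .
\]
The terms \(\eta_k(0)\) and \(q_k(t,0)\) contribute nothing to \(\Ecal_k(\varphi)\), which proves \eqref{eq:kinetic}.

Now take \(\varphi=\zeta\psi\), where \(0\le\psi\in C_{\mathrm c}^\infty(\R)\) and \(\zeta\ge0\) approximates the indicator function of \([s,t]\). Since \(M\) is continuous in time, we obtain \eqref{eq:slice}, with \(\chi^0\) in place of \(\chi(0)\) when \(s=0\). The choices \(\sigma_k\equiv\pm1\) give the equality, and letting \(t\to0\) in it gives \(M(0)=M^0\). Finally, both sides of \eqref{eq:slice} are linear and continuous in \(\psi\in W^{1,1}(\R)\), so the remaining cases follow by density and by writing \(\psi=\psi^+-\psi^-\).
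\end{proof}

\begin{rem}[The range of \(M\)]\label{rem:range}
Suppose that \(M\in C([0,T];L^1_{\mathrm{loc}}(\R))\) satisfies \eqref{eq:kruzkov} and is merely bounded. By continuity \eqref{eq:kruzkov} holds for all \(k\), and for large \(\abs k\) it gives the weak form of \eqref{eq:claw}. Adding this to the case \(k=1\), we find that \(w=(M-1)^+\) satisfies \(\del_tw+\del_xg\le0\) with zero initial data, where \(g=\Ucal(t,1+w)-\Ucal(t,1)\). For each \(\delta>0\), uniform continuity gives \(\abs g\le\delta+C_\delta w\). Testing with \(e^{-\eps\abs x}\) as above, we see that \(A_\eps=\sup_t\int e^{-\eps\abs x}w\dee x\) obeys \(A_\eps\le2T\delta+\eps TC_\delta A_\eps\). Letting \(\eps\to0\) and then \(\delta\to0\) gives \(M\le1\). The bound \(M\ge0\) follows in the same way.
\end{rem}

\section{Equivalence of the two notions}\label{s:equiv}

\subsection{Moments of a level set}
We will use two elementary facts about functions of one variable. The second measures how far a set is from a half-line.

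\begin{lem}[Moment inequalities]\label{lem:moments}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
  \item If \(g\colon\R\to[0,1]\) is integrable, then \(\bigl(\int g\dee x\bigr)^2\le4\int\abs xg\dee x\).
  \item Let \(\chi\colon\R\to\{0,1\}\) be measurable, let \(c=H-\chi\), and assume \(\int\abs{xc}\dee x<\infty\). Then \(\xi=\int c\dee x\) satisfies
  \[
    \int_\R xc\dee x-\frac{\xi^2}2=\int_\R\abs{x-\xi}\,\abs{H(x-\xi)-\chi(x)}\dee x .
  \]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For \(r\ge0\) we have \(\int(r-\abs x)g\dee x\le\int(r-\abs x)^+\dee x=r^2\). Take \(r=\frac12\int g\dee x\).

(b) The function \(c_\xi=H-H(\cdot-\xi)\) has \(\int c_\xi\dee x=\xi\) and \(\int xc_\xi\dee x=\xi^2/2\). So the left-hand side equals \(\int(x-\xi)(c-c_\xi)\dee x\). The factor \(c-c_\xi=H(\cdot-\xi)-\chi\) is nonnegative for \(x>\xi\) and nonpositive for \(x<\xi\).
\end{proof}

\subsection{The equivalence theorems and their proofs}
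Recall the standing assumptions \(U\in C([0,T];L^2(\Omega))\), \(X^0\in\Kscr\) and \(M^0=M_{X^0}\).

\begin{thm}[From Lagrangian to entropy solutions]\label{thm:LtoE}
If \(X\) is a solution of \eqref{eq:DI}, then \(M(t,\cdot)=M_{X(t)}\) is an entropy solution of \eqref{eq:claw}. If \(X\) is a Lagrangian solution of \eqref{eq:EF}, then \(M\) is an entropy solution of \eqref{eq:EF}.
\end{thm}

\begin{thm}[From entropy to Lagrangian solutions]\label{thm:EtoL}
If \(M\) is an entropy solution of \eqref{eq:claw}, then there is a solution \(X\) of \eqref{eq:DI} such that, for every \(t\in[0,T]\), \(M(t,\cdot)=M_{X(t)}\) almost everywhere. If \(M\) is an entropy solution of \eqref{eq:EF}, then \(X\) is a Lagrangian solution of \eqref{eq:EF}.
\end{thm}

Each notion of solution comes with a density and a velocity. For an entropy solution these are given by \(\rho=\del_xM\) and \(v\rho=\del_x\,\Ucal(t,M)\). For a Lagrangian solution they are given by \(\rho=X_\#\leb\) and \(v\circ X=\Proj_{\Hscr_X}U\), where the projection is recalled in Section \ref{ss:shocks}. We check there that \(v\circ X=\dot X\) for a.e.\ \(t\).

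\begin{cor}[Equality of densities and velocities]\label{cor:euler}
Assume that \(F\) is Lipschitz. Then a Lagrangian solution and an entropy solution of \eqref{eq:EF} with the same data \((\rho_0,v_0)\) have the same density \(\rho(t)\in\Pscr_2(\R)\) and the same velocity \(v(t)\in L^2(\R,\rho(t))\) for every \(t\in[0,T]\).
\end{cor}

In \cite{CG} the hypothesis is that \(f\) is densely Lipschitz. It enters only through the fact that the associated map \(F\) is then Lipschitz, see \cite[Section 6]{BGSW}.

The second sentence of each theorem follows from the first, since both definitions add the same condition \eqref{eq:force}.

\begin{proof}[Proof of Theorem \ref{thm:LtoE}]
By \eqref{eq:inverse} we have \(\chi=H(x-X(t,m))\) almost everywhere. In particular \(\norm{M(t)-M(s)}_{L^1(\R)}\le\norm{X(t)-X(s)}\), so \(M\) is continuous in time. Given a test function \(\varphi\ge0\), let \(\Phi(t,x)=\int_x^\infty\varphi(t,y)\dee y\). Carrying out the \(x\)-integrals in \eqref{eq:kinetic} gives
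\[
  \Ecal_k(\varphi)=\int_0^T\ip{\sigma_k}{\Phi_t(t,X)-U\varphi(t,X)}\dee t+\ip{\sigma_k}{\Phi(0,X^0)} .
\]
The function \(t\mapsto\ip{\sigma_k}{\Phi(t,X(t))}\) is Lipschitz and vanishes at \(t=T\). As \(\Phi\) has bounded second derivatives, the derivative of this function is \(\ip{\sigma_k}{\Phi_t(t,X)-\dot X\varphi(t,X)}\) wherever \(\dot X\) exists. Therefore
\[
  \Ecal_k(\varphi)=-\int_0^T\ip{U-\dot X}{\sigma_k\varphi(t,X)}\dee t ,
\]
which is nonnegative by Lemma \ref{lem:cone}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EtoL}]
Set \(c(t,x,m)=H(x)-\chi(t,x,m)\). Then \(\abs c\le1\), \(xc\ge0\), and \(c\) is nondecreasing in \(m\). In terms of \(c\), the inequality \eqref{eq:slice} reads
\begin{equation}\label{eq:cform}
  \iint\sigma_k\psi\,\bigl(c(t)-c(s)\bigr)\ge\int_s^t\Bigl\langle\sigma_kU,\ \psi(0)+\int_\R\psi'c\dee x\Bigr\rangle\dee r ,
\end{equation}
again with equality for all \(\psi\in W^{1,1}(\R)\) when \(\sigma_k\) is replaced by \(1\). We will work with
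\[
  X(t,m)\coloneqq\int_\R c(t,x,m)\dee x,\qquad E(t)\coloneqq\iint x\,c(t) .
\]
By \eqref{eq:inverse}, \(X(0)=X^0\) and \(E(0)=\frac12\norm{X^0}^2\).

\smallskip\noindent\emph{Step 1: testing with \(x\) and with \(1\).}
We claim that \(X\) is a bounded curve in \(\Kscr\), that \(E\) is finite, and that for \(0\le s\le t\le T\),
\begin{align}
  E(t)-E(s)&=\int_s^t\ip{U(r)}{X(r)}\dee r,\label{eq:testx}\\
  \ip{X(t)-X(s)}{Z}&\ge\int_s^t\ip{U(r)}{Z}\dee r\qquad\text{for all }Z\in\Kscr.\label{eq:test1}
\end{align}
Formally these are \eqref{eq:cform} with \(\psi=x\) and with \(\psi=1\). To justify them, let \(\theta_\eps(x)=(1+\eps\abs x)^{-3}\). Both \(\theta_\eps\) and \(x\theta_\eps\) belong to \(W^{1,1}(\R)\), and
\[
  \abs{\theta_\eps'}\le3\eps,\qquad (x\theta_\eps)'=\frac{1-2\eps\abs x}{1+\eps\abs x}\,\theta_\eps,\qquad \abs{(x\theta_\eps)'}\le2\theta_\eps .
\]
The quantity \(S_\eps=\sup_t\iint x\theta_\eps c(t)\) is finite, and Lemma \ref{lem:moments}(a) gives \(\norm{\int\theta_\eps\abs{c(t)}\dee x}\le2\sqrt{S_\eps}\). The equality case of \eqref{eq:cform}, with \(\psi=x\theta_\eps\) and \(s=0\), therefore yields
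\[
  S_\eps\le\tfrac12\norm{X^0}^2+4LT\sqrt{S_\eps},\qquad\text{hence}\qquad S_\eps\le S\coloneqq\norm{X^0}^2+16L^2T^2 .
\]
By monotone convergence, \(E(t)\le S\) and \(\norm{\int\abs{c(t)}\dee x}\le2\sqrt S\) for all \(t\). Thus \(X(t)\) is well defined, lies in \(\Kscr\), and has norm at most \(2\sqrt S\). Moreover, \(Uc\) is integrable on \((0,T)\times\R\times\Omega\), so we may let \(\eps\to0\) in \eqref{eq:cform} by dominated convergence. The choice \(\psi=x\theta_\eps\) gives \eqref{eq:testx}. The choice \(\psi=\theta_\eps\) gives \eqref{eq:test1} for \(Z=\sigma_k\), \(k\in D\), and Lemma \ref{lem:cone}(a) extends it to all \(Z\in\Kscr\).

\smallskip\noindent\emph{Step 2: the level sets are half-lines.}
Let \(Y(t)=\frac12\norm{X(t)}^2\). Taking \(Z=X(s)\) in \eqref{eq:test1}, we get
\begin{equation}\label{eq:Y}
  Y(t)-Y(s)\ge\int_s^t\ip{U(r)}{X(s)}\dee r+\tfrac12\norm{X(t)-X(s)}^2 .
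\end{equation}
So \(Y(t)+2L\sqrt S\,t\) is nondecreasing. It follows that \(Y\) is differentiable a.e.\ and that \(Y(t)-Y(0)\ge\int_0^tY'\dee s\). Dividing \eqref{eq:Y} by \(t-s\) and letting \(t\downarrow s\) shows that \(Y'\ge\ip UX\) a.e. Since \(Y(0)=E(0)\), comparison with \eqref{eq:testx} gives \(Y(t)\ge E(t)\) for every \(t\). On the other hand, by Lemma \ref{lem:moments}(b),
\[
  E(t)-Y(t)=\iint\abs{x-X(t,m)}\,\abs{H(x-X(t,m))-\chi(t,x,m)}\ge0 .
\]
Hence \(E(t)=Y(t)\), and \(\chi(t,x,m)=H(x-X(t,m))\) for a.e.\ \((x,m)\). Integrating in \(m\) gives \(M(t,\cdot)=M_{X(t)}\) almost everywhere.

\smallskip\noindent\emph{Step 3: the inclusion.}
Since \(E=Y\), we can combine \eqref{eq:testx} and \eqref{eq:Y} to obtain
\[
  \tfrac12\norm{X(t)-X(s)}^2\le\int_s^t\ip{U(r)}{X(r)-X(s)}\dee r .
\]
Thus \(d=\sup_{s\le r\le t}\norm{X(r)-X(s)}\) satisfies \(\frac12d^2\le L(t-s)d\), and \(X\) is Lipschitz. At any time where \(\dot X\) exists, differentiating \eqref{eq:testx} and \eqref{eq:test1} gives
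\[
  \ip{U-\dot X}{X}=0,\qquad \ip{U-\dot X}{Z}\le0\quad\text{for all }Z\in\Kscr .
\]
Subtracting the first relation from the second, we conclude that \(U-\dot X\in N_X\Kscr\).
\end{proof}

\subsection{Velocities and shock conditions}\label{ss:shocks}
It remains to identify the velocities. We also recover the correspondence between projections and shock conditions from \cite[Section 5.1]{CG}, although the two theorems did not need it.

Let \(X\in\Kscr\) and \(\rho=X_\#\leb\). The maximal open intervals on which \(X\) is constant, which we call \emph{flat}, are the intervals \((m_l,m_r)=(M_X(x-),M_X(x))\) at the jumps \(x\) of \(M_X\). Let \(\Hscr_X\) be the subspace of functions in \(L^2(\Omega)\) which are constant on each flat interval. The orthogonal projection \(\Proj_{\Hscr_X}\) replaces a function by its mean on each flat interval. Since \(M_X(X(m))=m\) for a.e.\ \(m\) outside these intervals, \(\Hscr_X=\{g\circ X\colon g\in L^2(\R,\rho)\}\).

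\begin{prp}[Projections and shocks]\label{prp:shocks}
Let \(X\in\Kscr\) and \(U\in L^2(\Omega)\), let \(\Ucal\) be the primitive of \(U\), and define \(v\in L^2(\R,\rho)\) by \(v\circ X=\Proj_{\Hscr_X}U\).
\begin{enumerate}[label=\upshape(\alph*)]
  \item We have \(\del_x\,\Ucal(M_X)=v\rho\). At a jump \(x\) of \(M_X\), the value \(v(x)\) is the Rankine--Hugoniot speed \((\Ucal(m_r)-\Ucal(m_l))/(m_r-m_l)\).
  \item We have \(U-\Proj_{\Hscr_X}U\in N_X\Kscr\) if and only if every jump satisfies the E-condition
  \[
    \frac{\Ucal(m_r)-\Ucal(k)}{m_r-k}\le v(x)\le\frac{\Ucal(k)-\Ucal(m_l)}{k-m_l},\qquad m_l<k<m_r .
  \]
\end{enumerate}
Moreover, every solution of \eqref{eq:DI} satisfies \(\dot X(t)=\Proj_{\Hscr_{X(t)}}U(t)\) for a.e.\ \(t\).
\end{prp}

\begin{proof}
(a) For \(\psi\in C_{\mathrm c}^\infty(\R)\), \eqref{eq:inverse} and Fubini's theorem give
\[
  -\int_\R\psi'\,\Ucal(M_X)\dee x=\ip{U}{\psi(X)}=\ip{v\circ X}{\psi(X)}=\int_\R\psi v\dee\rho .
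\]
At a jump, \(v(x)\) is the mean of \(U\) over \((m_l,m_r)\).

(b) The function \(W=U-v\circ X\) is orthogonal to \(\Hscr_X\), and in particular to \(X\). By Lemma \ref{lem:cone}(a), it lies in \(N_X\Kscr\) if and only if \(\ip W{\sigma_k}\le0\) for all \(k\). If \(k\) is in no flat interval, then \(\sigma_k\in\Hscr_X\) and \(\ip W{\sigma_k}=0\). If \(m_l<k<m_r\), we subtract \(\sigma_{m_l}\) or \(\sigma_{m_r}\) from \(\sigma_k\) and find
\[
  \ip W{\sigma_k}=-2\int_{m_l}^k(U-v(x))\dee m=2\int_k^{m_r}(U-v(x))\dee m .
\]
This is nonpositive exactly when the E-condition holds at \(k\).

For the last claim we use a standard argument, cf.\ \cite{BGSW,CHT}. Let \(t\in(0,T)\) be a time at which \(\dot X\) exists and \eqref{eq:DI} holds. On a flat interval of \(X(t)\), the quotient \((X(t+h)-X(t))/h\) is nondecreasing for \(h>0\) and nonincreasing for \(h<0\). Its limit is therefore constant there, so \(\dot X\in\Hscr_X\). By Lemma \ref{lem:cone}(b) with \(\sigma_k\equiv\pm1\), the function \(U-\dot X\) is orthogonal to \(\psi(X)\) for all bounded Lipschitz \(\psi\ge0\). These functions span a dense subspace of \(\Hscr_X\).
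\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Let \((X_1,U_1)\) be the Lagrangian solution. By Theorem \ref{thm:EtoL}, the entropy solution gives a second Lagrangian solution \((X_2,U_2)\) with the same data. Using each \(X_i\) as a competitor in the inclusion for the other, we get
\begin{equation}\label{eq:mono}
  \ip{\dot X_1-\dot X_2}{X_1-X_2}\le\ip{U_1-U_2}{X_1-X_2}\qquad\text{for a.e.\ }t .
\end{equation}
Together with \(\dot U_i=F[X_i]\), this shows that \(y=\norm{X_1-X_2}^2+\norm{U_1-U_2}^2\) satisfies \(\dot y\le(1+\operatorname{Lip}F)\,y\). As \(y(0)=0\), we have \(X_1=X_2\) and \(U_1=U_2\). The densities therefore agree at every time, and so do the velocities by Proposition \ref{prp:shocks}(a).
\end{proof}

\begin{rem}[Connection to uniqueness for the conservation law]
If one takes for granted both the existence of solutions to \eqref{eq:DI} and the uniqueness of entropy solutions to \eqref{eq:claw}, then Theorem \ref{thm:EtoL} follows from Theorem \ref{thm:LtoE}. We have used neither, and uniqueness for our class of data is instead a consequence. Indeed, Theorem \ref{thm:EtoL} and \eqref{eq:mono} show that any two entropy solutions of \eqref{eq:claw}, with possibly different data and fluxes, satisfy
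\[
  \norm{X_1(t)-X_2(t)}\le\norm{X_1^0-X_2^0}+\int_0^t\norm{U_1(s)-U_2(s)}\dee s .
\]
The left-hand side is the quadratic Wasserstein distance between \(\del_xM_1(t)\) and \(\del_xM_2(t)\). Estimates of this type go back to \cite{BBL,Bre}.
\end{rem}

\end{document}
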